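\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Lm}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\tc}{\tilde c}
\newcommand{\tM}{\tilde M}
\newcommand{\HS}{H_{S^1}}
\newcommand{\hb}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Counting lengths of closed geodesics\\ on positively curved Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it W. Wang proved that a compact Finsler $n$-manifold with reversibility $\lambda$ and flag curvature $\left(\frac{\lambda}{\lambda+1}\right)^2<K\le 1$ carries at least $[\frac{n+1}{2}]$ closed geodesics. We give a short proof, which counts the lengths of closed geodesics on the universal cover and uses no index iteration theory. We also give shorter proofs of his companion results on non-hyperbolic closed geodesics, on irrational eigenvalues, and on the third closed geodesic in dimension three.}
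\end{abstract}

\section{Introduction and main results}

The subject of this paper is the number of closed geodesics of a Finsler metric with pinched positive curvature. We begin with the terminology. Throughout, $M$ is a compact connected manifold without boundary, of dimension $n\ge2$.

\head{Definition 1.1.} (cf. \cite{She}) {\it A {\rm Finsler metric} on $M$ is a function $F:TM\to[0,\infty)$, smooth off the zero section and positively homogeneous of degree one on the fibres, such that the fibrewise Hessian $\langle\cdot,\cdot\rangle_y$ of $\frac12F^2$ is positive definite at every vector $y\ne0$.}

\medskip
The iterates of a closed geodesic $c:S^1=\R/\Z\to M$ are $c^m(t)=c(mt)$, and $c$ is {\it prime} if it is not a proper iterate. When we count closed geodesics we count prime ones, up to translation of the parameter. We call $c$ {\it hyperbolic} if its linearized Poincar\'e map $P_c$ has no eigenvalue of modulus one. The {\it reversibility} of $F$ is $\lambda=\max\{F(-y)\mid F(y)=1\}\ge1$. Our hypothesis on the flag curvature is
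\begin{equation}\label{pinch}
\left(\frac{\lambda}{\lambda+1}\right)^2<K\le1 .
\end{equation}

There is always one closed geodesic \cite{LyF}, and there are two on every Finsler $2$-sphere \cite{BaL}. Katok's metrics on $S^n$ have only $2[\frac{n+1}2]$ (see \cite{Kat}, \cite{Zil}). Under (\ref{pinch}), Rademacher proved a sphere theorem \cite{Rad3} and multiplicity results \cite{Rad4}, extending Riemannian work of Ballmann, Thorbergsson and Ziller \cite{BTZ}. Further results on spheres are due to Wang \cite{Wan1}, \cite{Wan2} and Duan \cite{Dua}, and to Ginzburg and G\"urel \cite{GiG} for Reeb flows. Duan and Xie \cite{DuX} find $n$ closed geodesics on $S^n$, $n\ge4$, under a stronger pinching. Dong and Duan \cite{DoD} recently found $\frac n2+1$ on $S^n$ under (\ref{pinch}) for even $n\ge4$, and also improved the number of non-hyperbolic ones on odd-dimensional spheres.

We give new proofs of the following four theorems of Wang \cite{Wan3}. The first is the main one. Its bound in terms of $\min K$ is a by-product of our proof.

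\head{Theorem 1.2.} {\it If $(M,F)$ satisfies (\ref{pinch}), it has at least $[\frac{n+1}2]$ closed geodesics. More precisely, with $\delta=\min K$, their number is at least
$$\frac{n-1}{2}\cdot\frac{\lambda+1}{\lambda}\sqrt\delta\;>\;\frac{n-1}2 .$$}

\head{Theorem 1.3.} {\it If $(M,F)$ satisfies (\ref{pinch}) and has finitely many closed geodesics, then at least $[\frac n2]$ of them are non-hyperbolic.}

\head{Theorem 1.4.} {\it If $(M,F)$ satisfies (\ref{pinch}) and has finitely many closed geodesics, then for at least $[\frac{n-1}2]$ of them $P_c$ has an eigenvalue $\exp(\pi\sqrt{-1}\mu)$ with $\mu$ irrational.}

\head{Theorem 1.5.} {\it If $(M,F)$ satisfies (\ref{pinch}) and $n=3$, it has at least three closed geodesics.}

\head{Remark 1.6.} In \cite{Wan3}, Theorem 1.2 is derived from the Fadell--Rabinowitz critical values together with Long's normal forms and iteration formulae, the common index jump theorem, the periodicity of critical modules, the mean index identity, the Morse inequalities and a theorem of Hingston. Our proof keeps only the first of these tools, and we prove what we need about it. The proof consists of Lemmas 2.4, 2.5 and 3.1 and the count at the start of Section 4. It treats both parities of $n$ and all fundamental groups at once.

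\medskip
The idea is as follows. On the universal cover, equivariant cohomology yields closed geodesics of strictly increasing lengths, the $k$-th of index at most $n+1+2k$. By the lower curvature bound, the $k$-th length is at most about $2\pi k/((n-1)\sqrt\delta)$. So the set of lengths has density at least $(n-1)\sqrt\delta/2\pi$ in $\R^+$. A closed geodesic of $M$ contributes a single arithmetic progression to this set, of density less than $\sqrt\delta/\pi$. Hence there are more than $\frac{n-1}2$ of them.

Comparing the density of minimax values with that of iterates is an idea of Ekeland and Hofer \cite{EkH}, and Rademacher \cite{Rad2} brought their method to closed geodesics. Related density theorems appear in \cite{HiR} and \cite{COS}. Inequality (\ref{density}) below is of this known type. Our observation, which we have not found in the literature, is that it already contains Theorem 1.2. For even-dimensional spheres the bound $\frac n2$ can also be read off from the cohomology in degrees below $2(n-1)$, where no proper iterate contributes (see \cite{DoD}, and compare \cite{BTZ}, \cite{Rad4}). For odd $n$ that argument falls one short.

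Theorem 1.3 follows from a second count, which needs only an elementary case of the common index jump theorem of Long and Zhu \cite{LoZ}. We prove this case from Bott's formula. For Theorems 1.4 and 1.5 we keep Wang's Euler characteristic argument and his use of Hingston's theorem, but we avoid all normal forms and the case distinctions based on them.

We write $[a]$ for the integer part of $a$, and $\N=\{1,2,\dots\}$. Cohomology has rational coefficients.

\section{Critical point theory for closed geodesics}

Assume (\ref{pinch}). Let $\tM$ be the universal cover of $M$ with the lifted metric, and let $\Gamma$ be the deck group. By the Bonnet--Myers theorem $\tM$ is compact. It has the same reversibility and curvature bounds as $M$.

\head{Theorem 2.1.} (Rademacher \cite{Rad3}) {\it A compact simply connected Finsler $n$-manifold satisfying (\ref{pinch}) is homotopy equivalent to $S^n$, and each of its closed geodesics has length at least $\pi(1+\frac1\lambda)$.}

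\medskip
In proving any of the four theorems we may, and from now on do, assume:

\head{(F)} {\it $M$ has only finitely many prime closed geodesics $c_1,\dots,c_p$.}

\medskip
Here $p\ge1$ by \cite{LyF}. The unit tangent bundle of $\tM$ is a finite regular covering of that of $M$. So over $c_j$ lie finitely many prime closed geodesics of $\tM$, say $n_j$, and $\Gamma$ permutes them transitively. Choose one of them, $\tc_j$, and let $L_j$ be its length. Up to the isometric action of $\Gamma$ and translation of the parameter, every closed geodesic of $\tM$ is some $\tc_j^{\,m}$. Thus the lengths of closed geodesics on $\tM$ form the discrete set
\begin{equation}\label{spectrum}
\{t_1<t_2<\cdots\}=L_1\N\cup\dots\cup L_p\N,\qquad L_j\ge\pi\Big(1+\frac1\lambda\Big).
\end{equation}

Let $\Lm$ be the Hilbert manifold of $H^1$ loops in $\tM$ with its $S^1$-action, and $\Lm^0\cong\tM$ the set of constant loops. The energy $E(\ga)=\frac12\int_0^1F(\dot\ga)^2dt$ is $C^{1,1}$ and satisfies the Palais--Smale condition \cite{Mer}. Its critical points outside $\Lm^0$ are the closed geodesics. For such a point $\ga$ we write $L(\ga)$ for the length, $i(\ga)$ for the Morse index, $\nu(\ga)+1$ for the dimension of the kernel of the Hessian, and $\hat i(\ga)=\lim_m i(\ga^m)/m$ for the mean index. By (F) there are finitely many critical orbits of each length. Put
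$$\Lm_0=\Lm^0,\qquad \Lm_s=\{E\le e_s\}\quad\text{with}\quad \tfrac12t_s^2<e_s<\tfrac12t_{s+1}^2\quad(s\ge1).$$

Borel equivariant cohomology $\HS^*$ is a module over $H^*(BS^1)=\Q[\eta]$, where $\deg\eta=2$. The {\it critical module} of a closed geodesic $\ga$ is
$$C^*(\ga)=\HS^*\big(\Lm(\ga)\cup S^1\cdot\ga,\ \Lm(\ga)\big),\qquad \Lm(\ga)=\{E<E(\ga)\}.$$
Isotropy groups near $\ga$ are finite, so this is the dual of the usual critical module defined with quotient spaces. We use two basic facts of Morse theory for isolated critical orbits.

\head{Proposition 2.2.} (cf. \S6 of \cite{Rad1}, \S3 of \cite{BaL}) {\it

(i) The inclusions induce an isomorphism $\HS^*(\Lm_s,\Lm_{s-1})\cong\bigoplus C^*(\ga)$, with one summand for each critical orbit $S^1\cdot\ga$ of length $t_s$.

(ii) $C^q(\ga)$ is finite dimensional, and vanishes unless $i(\ga)\le q\le i(\ga)+\nu(\ga)$.}

\medskip
The topological input is the following classical computation for $\Lm S^n$. It applies to $\Lm$ by Theorem 2.1. Let $*$ be a constant loop.

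\head{Theorem 2.3.} (cf. \cite{CaC}, \cite{ViB}) {\it $\HS^q(\Lm,*)=\Q$ if $q=k(n-1)$ with $k\in\N$ and $(k-1)(n-1)$ even. In all other degrees it vanishes.}

\medskip
Indeed, by \cite{CaC} the reduced Borel construction of $\Lm S^n$ splits stably into the homotopy quotients of the spheres $(S^{n-1})^{\wedge k}$ by cyclic permutation, and the parity condition says that this permutation preserves orientation.

The next two lemmas are Rademacher's form of the Fadell--Rabinowitz theory (see \cite{Rad2}, and also \cite{Wan2}, \cite{GiG}). We include their proofs.

\head{Lemma 2.4.} {\it There is $z\in\HS^{n+1}(\Lm,\Lm^0)$ with $\eta^kz\neq0$ for all $k\ge0$.}

\head{Proof.} As $S^1$ acts trivially on $\Lm^0\simeq S^n$, the module $\HS^*(\Lm^0,*)=\Q[\eta]\,x$ is free on one generator $x$ of degree $n$. Its degrees have the parity of $n$, whereas those of $\HS^*(\Lm,*)$ have the parity of $n-1$ by Theorem 2.3. So the sequence of the triple $(\Lm,\Lm^0,*)$ reduces to
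\begin{equation}\label{ses}
0\to\Q[\eta]\,x\xrightarrow{\ \partial\ }\HS^{*}(\Lm,\Lm^0)\to\HS^{*}(\Lm,*)\to0,
\end{equation}
where $\partial$ is $\Q[\eta]$-linear of degree one. Take $z=\partial x$.\hb

\head{Lemma 2.5.} {\it There are closed geodesics $\ga_0,\ga_1,\dots$ on $\tM$ with
$$L(\ga_0)<L(\ga_1)<\cdots\qquad\text{and}\qquad C^{n+1+2k}(\ga_k)\ne0 .$$}

\head{Proof.} First, $\eta$ annihilates every $C^*(\ga)$. By excision this module can be computed inside an invariant tubular neighbourhood of the orbit $S^1\cdot\ga\cong S^1/\Z_m$. The neighbourhood retracts equivariantly onto the orbit, and $\eta$ vanishes there because $\HS^2(S^1/\Z_m)=H^2(B\Z_m;\Q)=0$. By Proposition 2.2(i), $\eta$ annihilates $\HS^*(\Lm_s,\Lm_{s-1})$.

The class $\eta^kz$ is nonzero on some relative cycle, and $E$ is bounded on this cycle. So there is a least $s=s(k)\ge1$ for which $\eta^kz$ has nonzero restriction to $(\Lm_s,\Lm^0)$. By the sequence of the triple $(\Lm_s,\Lm_{s-1},\Lm^0)$, this restriction is the image of a nonzero class $v\in\HS^{n+1+2k}(\Lm_s,\Lm_{s-1})$. Proposition 2.2(i) gives a closed geodesic $\ga_k$ of length $t_{s(k)}$ with $C^{n+1+2k}(\ga_k)\neq0$. Since $\eta v=0$, the class $\eta^{k+1}z$ vanishes on $(\Lm_s,\Lm^0)$. Hence $s(k+1)>s(k)$.\hb

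The rest of this section recalls published results that are needed only for Theorems 1.4 and 1.5.

\head{Proposition 2.6.} (Satz 6.13 of \cite{Rad1}, Lemma 5.2 of \cite{Wan1}) {\it

(i) If $C^{i(\ga)+\nu(\ga)}(\ga)\ne0$, then $C^*(\ga)$ has total dimension one.

(ii) There is $T\in\N$ such that, for all $j$ and $r$, the parity of $i(\tc_j^{\,m})$ and the dimension of $C^{i(\tc_j^{\,m})+r}(\tc_j^{\,m})$ are $T$-periodic in $m$.}

\medskip
In particular $\chi(\tc_j^{\,m})=\sum_q(-1)^q\dim C^q(\tc_j^{\,m})$ is $T$-periodic in $m$. Let $\hat\chi_j$ be its mean value. Put $b_q=\dim\HS^q(\Lm,\Lm^0)$ and $M_q=\sum_{j,m}n_j\dim C^q(\tc_j^{\,m})$. Finally let $\beta=\frac{n+1}{2(n-1)}$ for odd $n$, and $\beta=\frac n{2(n-1)}$ for even $n$.

\head{Theorem 2.7.} (Theorems 6.1 and 7.9 of \cite{Rad1}; cf. Theorem 5.5 of \cite{Wan1}) {\it Suppose all $\hat i(\tc_j)$ are positive. Then the Morse inequalities and the mean index identity hold:
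$$\sum_{q\le r}(-1)^{r-q}M_q\ge\sum_{q\le r}(-1)^{r-q}b_q\quad(r\ge0),\qquad
\sum_{j=1}^p\frac{n_j\hat\chi_j}{\hat i(\tc_j)}=(-1)^{n-1}\beta .$$}

\head{Theorem 2.8.} (Hingston, Proposition 1 of \cite{Hin}; for Finsler metrics see \cite{Wan1}) {\it Let $\ga$ be a closed geodesic on a compact Finsler $n$-manifold, all of whose iterates lie on isolated critical orbits. Suppose that $C^{i(\ga)+\nu(\ga)}(\ga)\neq0$ and
$$i(\ga^m)+\nu(\ga^m)\le m\big(i(\ga)+\nu(\ga)\big)-(m-1)(n-1)\qquad\text{for all }m\in\N .$$
Then there are infinitely many prime closed geodesics.}

\section{Index estimates for closed geodesics}

By (\ref{pinch}) and compactness, $\delta=\min K>(\frac\lambda{\lambda+1})^2$. Fix any $l$ with
\begin{equation}\label{l}
\frac{\pi}{\sqrt\delta}<l<\pi\Big(1+\frac1\lambda\Big).
\end{equation}
Theorem 1.2 needs only the classical Morse--Schoenberg comparison (cf. \cite{Rad3}).

\head{Lemma 3.1.} {\it Every closed geodesic $\ga$ on $\tM$ satisfies $i(\ga)\ge(n-1)[L(\ga)/l]$.}

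\head{Proof.} Parametrize $\ga$ by arc length. The index form is
$$\int\big(\langle X',X'\rangle_{\dot\ga}-\langle R^{\dot\ga}X,X\rangle_{\dot\ga}\big)\,dt,$$
and $\langle R^{\dot\ga}X,X\rangle_{\dot\ga}\ge\delta\langle X,X\rangle_{\dot\ga}$ for $X$ orthogonal to $\dot\ga$. On a parameter interval $[a,a+l]$ take the fields $X=\sin(\pi(t-a)/l)\,V(t)$, with $V$ parallel and orthogonal to $\dot\ga$, and extend them by zero. They form a space of dimension $n-1$. On it the index form is at most $(\pi^2/l^2-\delta)\int\langle X,X\rangle_{\dot\ga}\,dt$, so it is negative definite. There are $[L(\ga)/l]$ such intervals with disjoint interiors, and their spaces are mutually orthogonal for the index form.\hb

The rest of this section serves Theorems 1.3--1.5. Put $a_j=\hat i(\tc_j)$. Since $L_j>l$, Lemma 3.1 gives
\begin{equation}\label{lower}
i(\tc_j)\ge n-1,\qquad a_j\ge(n-1)L_j/l>n-1 .
\end{equation}

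\head{Theorem 3.2.} (Bott \cite{Bot}; cf. \cite{LiL} and Chapters 9, 10 and 12 of \cite{Lon}) {\it Let $\ga$ be a closed geodesic on $\tM$. There is a function $I:\R/\Z\to\Z$, locally constant where $e^{2\pi\sqrt{-1}\theta}$ is not an eigenvalue of $P_\ga$, such that
$$i(\ga^m)=\sum_{k=0}^{m-1}I(k/m)\qquad\text{for all }m\in\N.$$
Moreover $\nu(\ga^m)=\dim\ker(P_\ga^m-{\rm id})$, and
\begin{equation}\label{band}
m\,\hat i(\ga)-(n-1)\le i(\ga^m)\le i(\ga^m)+\nu(\ga^m)\le m\,\hat i(\ga)+(n-1).
\end{equation}}

For $\ga=\tc_j$, let $0=\theta_{j,0}<\dots<\theta_{j,r_j}=1$ consist of $0$, $1$ and the numbers $\theta\in(0,1)$ for which $e^{2\pi\sqrt{-1}\theta}$ is an eigenvalue of $P_{\tc_j}$. Let $I_{j,s}$ be the value of $I$ on $(\theta_{j,s-1},\theta_{j,s})$. Then
\begin{equation}\label{mean}
a_j=\sum_{s=1}^{r_j}I_{j,s}(\theta_{j,s}-\theta_{j,s-1}).
\end{equation}
The map $P_{\tc_j}$ is conjugate to a positive power of $P_{c_j}$. So if $a_j$ is irrational, then $c_j$ has an eigenvalue as in Theorem 1.4. If $c_j$ is hyperbolic, then $I$ is constant, $a_j$ is an integer, $i(\tc_j^{\,m})=ma_j$ and $\nu(\tc_j^{\,m})=0$.

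\head{Definition 3.3.} {\it An {\rm $\ep$-tuple} is a tuple $(d,m_1,\dots,m_p)\in\N^{p+1}$ such that, for all $j$ and $s$,
$$2(n-1)\mid d,\qquad T\mid m_j,\qquad |m_ja_j-d|<\ep,\qquad {\rm dist}(m_j\theta_{j,s},\Z)<\ep .$$}

Here $T$ is the period from Proposition 2.6. For Theorem 1.3 one can take $T=1$. The next lemma is all that we need of the common index jump theorem \cite{LoZ}.

\head{Lemma 3.4.} {\it For every $\ep>0$ there are $\ep$-tuples with $d$ arbitrarily large. If $\ep$ is small enough, every $\ep$-tuple satisfies, for all $j$:

(a) $i(\tc_j^{\,m})\ge d+n-1$ for $m>m_j$;

(b) $i(\tc_j^{\,m})+\nu(\tc_j^{\,m})$ is at most $d+n-1$ for $m=m_j$, is less than $d$ for $m=m_j-1$, and is less than $d-(n-1)$ for $m<m_j-1$;

(c) $m_ja_j=d$ if $a_j$ is rational.}

\head{Proof.} Let $\ep'>0$. By Dirichlet's approximation theorem there are arbitrarily large multiples $d$ of $2(n-1)$ for which all the numbers $d/(Ta_j)$ and $d\theta_{j,s}/a_j$ are within $\ep'$ of integers. Let $m_j/T$ be the integer nearest to $d/(Ta_j)$. Then $|m_j-d/a_j|<T\ep'$, so we have an $\ep$-tuple if $\ep'$ is small.

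Now take $\ep<1$ with $\ep<a_j-(n-1)$ for all $j$, as (\ref{lower}) allows. Then (b), and (a) for $m\ge m_j+2$, follow at once from (\ref{band}). Part (c) holds once $1/\ep$ exceeds the denominators of the rational $a_j$.

It remains to prove (a) for $m=m_j+1$. We drop the subscript $j$ from $\theta_{j,s}$, $I_{j,s}$ and $r_j$. Let $A_s$ be the integer nearest to $m_j\theta_s$, so that $A_0=0$ and $A_r=m_j$. For $0<s<r$ and $\ep<\min(\theta_s,1-\theta_s)$ we have $A_s<m\theta_s<A_s+1$. Hence, for $1\le k\le m_j$, the point $k/m$ lies in $(\theta_{s-1},\theta_s)$ exactly when $A_{s-1}<k\le A_s$. Bott's formula gives
$$i(\tc_j^{\,m})=I(0)+\sum_{s=1}^rI_s(A_s-A_{s-1}).$$
By (\ref{mean}) the sum is $m_ja_j+O(\ep)=d+O(\ep)$, with constants depending only on the metric. It is an integer, so it equals $d$ for small $\ep$. Finally $I(0)=i(\tc_j)\ge n-1$.\hb

\section{Proof of the main theorems}

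\noindent{\bf Proof of Theorem 1.2.} Let $\ell_k=L(\ga_k)$, with $\ga_k$ as in Lemma 2.5. By Lemma 3.1 and Proposition 2.2(ii),
$$(n-1)\Big(\frac{\ell_k}{l}-1\Big)\le i(\ga_k)\le n+1+2k,\qquad\text{so}\qquad \ell_k\le\frac{2l\,(k+n)}{n-1}.$$
The numbers $\ell_0<\dots<\ell_k$ are $k+1$ different elements of the set (\ref{spectrum}), and $L_j\N$ has at most $\ell_k/L_j$ elements up to $\ell_k$. Therefore
$$k+1\le\sum_{j=1}^p\frac{\ell_k}{L_j}\le\frac{2l\,(k+n)}{n-1}\sum_{j=1}^p\frac1{L_j}.$$
Divide by $k$, let $k\to\infty$, and then let $l$ decrease to $\pi/\sqrt\delta$. We obtain
\begin{equation}\label{density}
\sum_{j=1}^p\frac1{L_j}\ge\frac{(n-1)\sqrt\delta}{2\pi}.
\end{equation}
Since $L_j\ge\pi(1+\frac1\lambda)$, this gives
$$p\ge\frac{n-1}2\cdot\frac{\lambda+1}\lambda\sqrt\delta>\frac{n-1}2 .$$
The least integer greater than $\frac{n-1}2$ is $[\frac{n+1}2]$.\hb

Equal values of $L_j$ need be counted only once in this proof. So for a reversible metric the closed geodesics obtained are geometrically distinct.

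From now on all $\ep$-tuples have $\ep$ small and $d$ large. We call $\ga_k$ the {\it carrier} of the degree $n+1+2k$. After applying a deck transformation and a translation, each carrier is some $\tc_j^{\,m}$. Different degrees have different pairs $(j,m)$, because their carriers have different lengths.

\head{Proof of Theorem 1.3.} Take an $\ep$-tuple. As $d$ is even, each of the $n-1$ degrees
$$q=d-(n-1),\ d-(n-3),\ \dots,\ d+n-3$$
has a carrier $\tc_j^{\,m}$. By Proposition 2.2(ii) and Lemma 3.4(a),(b), $m$ is $m_j-1$ or $m_j$. So each $j$ accounts for at most two of these degrees.

If $c_j$ is hyperbolic, then $q=ma_j$, which is $d-a_j$ or $d$ by Lemma 3.4(c). As $a_j>n-1$, this forces $q=d$, and $d$ is in our list only when $n$ is odd. Hence the number $h$ of non-hyperbolic $c_j$ satisfies $2h\ge n-1$ for even $n$, and $2h\ge n-2$ for odd $n$. In both cases $h\ge[\frac n2]$.\hb

Two more lemmas are needed for the remaining theorems. The first follows the idea of Lemmas 4.1 and 4.3 of \cite{Wan3}, with (\ref{band}) in place of normal forms. The second is a form of the resonance relation in \cite{Wan2} and \cite{GiG}.

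\head{Lemma 4.1.} {\it For every $\ep$-tuple there is $j$ such that $C^*(\tc_j^{\,m_j})$ is one-dimensional and lies in degree $d+n-1$, and $m_ja_j>d$.}

\head{Proof.} Put $r=d+n-2$. Suppose that $C^{r+1}(\tc_j^{\,m_j})=0$ for all $j$. By Lemma 3.4(a),(b), the modules $C^*(\tc_j^{\,m})$ then lie in degrees $\le r$ for $m\le m_j$, and in degrees $>r$ for $m>m_j$. Using $T\mid m_j$, then $m_j=d/a_j+O(\ep)$ and the mean index identity, we get
$$\sum_{q\le r}(-1)^{r-q}M_q=(-1)^n\sum_jn_jm_j\hat\chi_j=-\beta d+O(\ep).$$
On the other hand, by (\ref{ses}) and Theorem 2.3, $b_q$ vanishes when $r-q$ is even. In degrees $\le r$ the image of $\partial$ has dimension $\frac d2-1$, while $\HS^*(\Lm,*)$ has dimension $\frac d{n-1}$ for odd $n$ and $\frac d{2(n-1)}$ for even $n$. Thus
$$\sum_{q\le r}(-1)^{r-q}b_q=-\beta d+1 .$$
For small $\ep$ this contradicts the Morse inequality.

So some $\ga=\tc_j^{\,m_j}$ has $C^{d+n-1}(\ga)\ne0$. By Lemma 3.4(b), $i(\ga)+\nu(\ga)=d+n-1$, and $C^*(\ga)$ is one-dimensional by Proposition 2.6(i). If $\hat i(\ga)=m_ja_j$ were at most $d$, then (\ref{band}) would give
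$$i(\ga^m)+\nu(\ga^m)\le md+n-1=m\big(i(\ga)+\nu(\ga)\big)-(m-1)(n-1)$$
for all $m$. Theorem 2.8 would then contradict (F).\hb

\head{Lemma 4.2.} {\it For large $k$ we have $\hat i(\ga_k)<\hat i(\ga_{k+1})$.}

\head{Proof.} The ratio $\rho_k=L(\ga_k)/\hat i(\ga_k)$ lies in the finite set $\{L_j/a_j\}$. By Proposition 2.2(ii) and (\ref{band}), $\hat i(\ga_k)=2k+O(1)$. Since the lengths increase,
$$\frac{\rho_{k+1}}{\rho_k}>\frac{\hat i(\ga_k)}{\hat i(\ga_{k+1})}\longrightarrow1 .$$
So $\rho_k$ is eventually non-decreasing, and hence eventually constant. From then on $\hat i(\ga_k)$ is a fixed positive multiple of $L(\ga_k)$.\hb

\head{Proof of Theorem 1.4.} Take an $\ep$-tuple. The interval $[d,d+n-2]$ contains $[\frac{n-1}2]$ degrees of the form $n+1+2k$. By Lemma 3.4(a),(b), their carriers have the form $\tc_j^{\,m_j}$, so they belong to different $j$. By Lemma 4.2 at most one of them has $m_ja_j=d$. The others have irrational $a_j$, by Lemma 3.4(c).

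The $j$ given by Lemma 4.1 is a further one, because its critical module lies in degree $d+n-1$. It too has irrational $a_j$, because $m_ja_j>d$. So at least $[\frac{n-1}2]$ of the $a_j$ are irrational, and the theorem follows from (\ref{mean}).\hb

\head{Proof of Theorem 1.5.} Let $n=3$ and suppose $p\le2$. As in \cite{Wan3} and \cite{Dua}, we compare two tuples whose errors have opposite signs. Choose $\ep$ so small that Lemmas 3.4 and 4.1 apply to $2\ep$-tuples.

Take an $\ep$-tuple $(d',m_j')$, and number the $c_j$ so that Lemma 4.1 gives $j=1$. Then $e=m_1'a_1-d'$ lies in $(0,\ep)$. Take an $e$-tuple $(d'',m_j'')$ with $d''$ very large. The difference $(d,m_j)=(d''-d',\,m_j''-m_j')$ is a $2\ep$-tuple with $m_1a_1<d$. For this tuple Lemma 4.1 cannot give $j=1$. So $p=2$ and it gives $j=2$, whence $C^d(\tc_2^{\,m_2})=0$.

Both $m_1$ and $m_1'$ are multiples of $T$, so $C^*(\tc_1^{\,m_1})$ is one-dimensional by Proposition 2.6(ii). By Lemma 3.4(a),(b), $C^d(\tc_j^{\,m})=0$ for $m\ne m_j$. Altogether
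$$\sum_{j,m}\dim C^d(\tc_j^{\,m})\le1 .$$

The group $\Gamma$ preserves each $\Lm_s$ and permutes the summands in Proposition 2.2(i). It is transitive on the summands belonging to a given pair $(j,m)$, so an invariant class is determined by its components at the $\tc_j^{\,m}$. Taking invariants of a finite group is exact over $\Q$. Also $\HS^d(\Lm,\Lm^0)\cong\HS^d(\Lm_s,\Lm^0)$ for large $s$, by Lemma 3.1. Hence
$$\dim\HS^d(\Lm,\Lm^0)^\Gamma\le\sum_s\dim\HS^d(\Lm_s,\Lm_{s-1})^\Gamma\le1 .$$

A nontrivial deck transformation of $\tM\simeq S^3$ has no fixed point. By the Lefschetz theorem it has degree one, so it is smoothly homotopic to the identity. Such a homotopy induces an $S^1$-equivariant homotopy of $(\Lm,\Lm^0)$. Thus $\Gamma$ acts trivially on $\HS^d(\Lm,\Lm^0)$, and $b_d\le1$. But $d$ is even and large, so $b_d=2$ by (\ref{ses}) and Theorem 2.3. This contradiction proves the theorem.\hb

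\end{document}
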